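\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\theta}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations for Dyson Brownian motion]{Large deviations for the top particles of a Dyson Brownian motion with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle for the joint trajectories of all the top particles of a Dyson Brownian motion. It holds for a general potential, for initial data with any number of outliers, and for every inverse temperature such that $N\beta\gg\ln N$, a range which is optimal. By contraction, we obtain the large deviations of the extreme eigenvalues of the sum of a GOE or GUE matrix and a deterministic matrix with several outliers. This proves a conjecture of Boursier and Guionnet.
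\end{abstract}

\maketitle

\section{Introduction}

Dyson Brownian motion is the basic dynamical model of random matrix theory. Let $H_N$ be a Brownian motion on the real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices of size $N$, with $\E|H_N(t)_{12}|^2=t/N$, and let $A_N$ be a deterministic matrix of the same kind. By \cite{Dys}, the eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ of $A_N+H_N(t)$ solve, with $b=0$, the system
\begin{equation}\label{sde}
d\lambda_i=\e_N\,dB_i+b(\lambda_i)\,dt+\frac1N\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad \e_N^2=\frac{2}{N\beta},
\end{equation}
where the $B_i$ are independent standard Brownian motions. The choice $b=-V'/2$ gives the Langevin dynamics of the $\beta$-ensemble with potential $V$. For any $\beta>0$, any Lipschitz $b$ and any ordered initial condition, \eqref{sde} has a unique ordered strong solution, along which the singular drifts are integrable in time \cite{CL}. We work on a fixed interval $[0,T]$.

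The empirical measure of the particles satisfies a large deviation principle (LDP) in the scale $N^2$, see \cite{CDG,GZ,GHua}. The extreme particles deviate in the scale $N$. At the level of trajectories, the only result in this scale that we know of is due to Donati-Martin and Ma\"\i da \cite{DM}. They proved an LDP for the process $\lambda_1$ when $\beta=2$, $b=0$ and $A_N=\mathrm{diag}(\T,0,\dots,0)$, and they indicated the extension to $\beta=1$.

More is known at a fixed time, for $b=0$ and $\beta\in\{1,2\}$. The case $A_N=0$ goes back to \cite{BDG}. Deformations of rank one were treated in \cite{M}, those of finite rank in \cite{GHus}, and those of full rank without outliers in \cite{McK}. Boursier and Guionnet \cite{BG} allowed full rank together with one outlier, and left the case of several outliers as a conjecture. For $A_N=0$, Pakzad \cite{Pak} obtained the fixed-time LDP at high temperature, when $\ln N\ll N\beta\ll N$.

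In this paper $\beta=\beta_N$ may depend on $N$, and we make the following assumptions.
\begin{itemize}
\item[(A1)] $N\beta_N/\ln N\to\infty$.
\item[(A2)] The initial condition is deterministic, $\frac1N\sum_i\delta_{\lambda_i(0)}$ converges weakly to a probability measure $\mu_0$, and $\lambda_i(0)\to\T_i\in\R$ for each fixed $i$.
\item[(A3)] Either $b$ is Lipschitz; or $b$ is locally Lipschitz, $xb(x)\le C_0(1+x^2)$ for some $C_0>0$, and $\inf_N\lambda_N(0)>-\infty$.
\end{itemize}
The empirical measure at time $t$ then converges to a deterministic measure $\mu_t$ (Sections \ref{sec:flow} and \ref{sec:loc}). For $b=0$ this is the free convolution of $\mu_0$ with the semicircle law of variance $t$. We write
\[
r(t)=\max\operatorname{supp}\mu_t,\qquad G_t(x)=\int\frac{\mu_t(dy)}{x-y}\in(0,\infty]\quad(x\ge r(t)).
\]
Note that $\T_1\ge\T_2\ge\dots\ge r(0)$. For an absolutely continuous path $\varphi\ge r$ we set
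\begin{equation}\label{defS}
k_\varphi(t)=\dot\varphi(t)-b(\varphi(t))-G_t(\varphi(t)),\qquad S(\varphi)=\frac12\int_0^Tk_\varphi(t)^2\,dt,
\end{equation}
and we set $S(\varphi)=+\infty$ for every other continuous path. We give $E=C([0,T];\R)^{\mathbb N^*}$ the product of the uniform topologies, and we view $\lambda=(\lambda_i)_{i\ge1}$ as an element of $E$ by putting $\lambda_i=\lambda_N$ for $i>N$. Here is the main result.

\begin{theorem}\label{main}
Under (A1)--(A3), $\lambda$ satisfies an LDP on $E$, in the scale $N\beta_N/2$, with good rate function
\[
I(\varphi)=\begin{cases}\displaystyle\sum_{i\ge1}S(\varphi_i)&\text{if }\varphi_1\ge\varphi_2\ge\cdots\text{ and }\varphi_i(0)=\T_i\text{ for all }i,\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

The rate function of a single particle includes the cost of moving the others out of its way. Let
\[
S^{\pm}_\T(\varphi)=\inf\{S(\psi):\ \psi(0)=\T,\ \pm(\psi-\varphi)\ge0\}.
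\]

\begin{theorem}\label{single}
Under (A1)--(A3), for each $p\ge1$ the process $\lambda_p$ satisfies an LDP on $C([0,T];\R)$ in the scale $N\beta_N/2$. The good rate function is infinite unless $\varphi(0)=\T_p$, in which case it equals
\[
S(\varphi)+\sum_{i<p}S^+_{\T_i}(\varphi)+\sum_{i>p}S^-_{\T_i}(\varphi).
\]
For $p=1$ and $\T_2=r(0)$, it reduces to $S(\varphi)$.
\end{theorem}

When $b=0$, the rate function at a fixed time is explicit. For $u,\T\ge r(0)$, put
\[
H(u)=u+TG_0(u),\qquad \rho(u)=\inf_{v\ge u}H(v),
\]
\[
U^+(\T,x)=\frac1T\int_\T^\infty(x-H(u))^+du,\qquad U^-(\T,x)=\frac1T\int_{r(0)}^\T(\rho(u)-x)^+du,
\]
and $U=U^++U^-$.

\begin{theorem}\label{fixed}
Assume (A1), (A2) and $b=0$. Then $r(T)=\min H$, and for each $p\ge1$ the vector $(\lambda_1(T),\dots,\lambda_p(T))$ satisfies an LDP in the scale $N\beta_N/2$. The good rate function is infinite unless $x_1\ge\dots\ge x_p\ge r(T)$, in which case it equals
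\[
\sum_{i\le p}U(\T_i,x_i)+\sum_{i>p}U^-(\T_i,x_p).
\]
\end{theorem}

Finally, the condition on the temperature cannot be weakened.

\begin{proposition}\label{sharp}
Let $b=0$, $T=1$ and $\lambda(0)=0$. If $N\beta_N\to\infty$ and $N\beta_N=O(\ln N)$, there is $\eta>0$ such that $\PP(\lambda_1(1)\ge2+\eta)\to1$. In particular, the conclusion of Theorem \ref{main} fails.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item For $b=0$ and $\mu_0=\delta_0$ we have $r(t)=2\sqrt t$ and $G_t(x)=(x-\sqrt{x^2-4t})/2t$. Theorem \ref{single} with $p=1$, $\beta=2$ and $\T_2=0$ thus contains the main theorem of \cite{DM}.
\item If $\T_{p+1}=r(0)$, the second sum in Theorem \ref{fixed} vanishes. For $\beta=1$, and after changing all signs, this is Conjecture 1 of \cite{BG}: their rate function for one outlier is $U/2$, see \eqref{Uformula}. We do not need the other end of the spectrum of $A_N$ to be bounded, as was also expected in \cite{BG}.
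\item Let $f_\T$ be the path of zero cost issued from $\T$, and $\T_\infty=\lim\T_i$. A finite value of $I(\varphi)$ forces $\varphi_i\ge f_{\T_\infty}$ for all $i$ (Lemma \ref{rate}). When $\T_\infty>r(0)$, the outliers therefore form a hard wall that the measures $\mu_t$ do not see.
\item We do not study the particles lying in interior gaps of the support, nor the rate function that should replace $I$ when $N\beta_N=O(\ln N)$.
\end{enumerate}
\end{remark}

We now describe the proof. The noise is removed first: the variational formula of Bou\'e and Dupuis \cite{BD} and a supermartingale estimate reduce the LDP to a deterministic control problem for $N$ particles. This is the only place where (A1) is used. We then show that, in the limit, the repulsion between the top particles becomes a reflection on the boundary of the Weyl chamber. A reflection can only decrease the cost, and it does not act on the paths used for the lower bound. One difficulty is to prevent $o(N)$ particles from propelling each other away from the bulk. Another is that no regularity of the edge $r$ is assumed.

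Several ingredients come from earlier work. The monotonicity of the drift underlies \cite{CL}, and the comparison principles it implies appear in \cite{AGZ,DM,BDLL}. Averaging over a cluster of particles to cancel their repulsion is the idea behind the upper bound of \cite{DM}, where it is credited to Zeitouni. Characteristics of the Burgers equation are used in \cite{Bia,HL,AH}, and in \cite{HX} to confine the particles when $b=0$ and $\beta\ge1$. Lemma \ref{barrier} is in the spirit of the barrier method of \cite{BSS}.

The noise is removed in Section \ref{sec:noise}, and Section \ref{sec:flow} deals with the edge and the rate function. Sections \ref{sec:lower} and \ref{sec:upper} contain the lower and upper bounds. Theorems \ref{single} and \ref{fixed} are derived in Section \ref{sec:contract}, and Proposition \ref{sharp} is proved in Section \ref{sec:sharp}.

\section{Approximation by a noiseless system}\label{sec:noise}

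Until Section \ref{sec:loc}, $b$ is Lipschitz with constant $L$. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_2$, $\|\cdot\|_\infty$ for the $L^2$ and uniform norms on $[0,T]$. Constants $C$ do not depend on $N$.

A \emph{configuration} is a vector $x$ with strictly decreasing coordinates, and we put $D_i(x)=\sum_{j\ne i}(x_i-x_j)^{-1}$. If $x,y$ are configurations of the same length and $g$ is nondecreasing, then
\begin{multline}\label{mono}
\sum_ig(x_i-y_i)\big(D_i(x)-D_i(y)\big)\\
=\sum_{i<j}\big(g(x_i-y_i)-g(x_j-y_j)\big)\Big(\frac1{x_i-x_j}-\frac1{y_i-y_j}\Big)\le0,
\end{multline}
because the two factors have opposite signs.

For a control $h\in L^2([0,T];\R^N)$, consider the system
\begin{equation}\label{ode}
\dot x_i=h_i+b(x_i)+\tfrac1ND_i(x),\qquad 1\le i\le N.
\end{equation}
Started from a configuration, it has a unique solution, which remains a configuration on $[0,T]$. Indeed, $\frac d{dt}|x|^2=2\sum_ix_i(h_i+b(x_i))+N-1$ excludes explosion, and
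\[
\frac d{dt}\sum_{i<j}\ln(x_i-x_j)\ge\frac{|D(x)|^2}N-|D(x)||h|-\frac{LN^2}2\ge-\frac{N|h|^2}4-\frac{LN^2}2
\]
excludes collisions. A solution with $h=0$ is called \emph{uncontrolled}.

\begin{lemma}\label{compare}
Let $y$ be an uncontrolled solution.
\begin{enumerate}
\item If $x$ solves \eqref{ode} and $x(0)=y(0)$, then $|x(t)-y(t)|\le e^{LT}\sqrt T\|h\|_2$.
\item Let $x$ be uncontrolled and $m\ge0$. If $x_{i+m}\le y_i$ for all $i\le N-m$ at time $0$, then the same holds at all times.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), \eqref{mono} with $g(u)=u$ gives $\frac d{dt}|x-y|\le L|x-y|+|h|$. For (2), apply \eqref{mono} with $g(u)=u^+$ to $(x_{i+m})_{i\le N-m}$ and $(y_i)_{i\le N-m}$. The omitted particles push the first family down and the second one up. Hence $Q=\sum_i((x_{i+m}-y_i)^+)^2$ satisfies $\dot Q\le2LQ$, and $Q=0$.
\end{proof}

Let $x^{N,h}$ be the solution of \eqref{ode} started from the configuration $(\lambda_i(0)-i/N^2)_i$. For a bounded functional $F$ of $N$ paths, let
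\[
V_N(F)=\inf_{h\in L^2([0,T];\R^N)}\Big\{\tfrac12\|h\|_2^2+F(x^{N,h})\Big\}.
\]

\begin{proposition}\label{reduce}
Let $F_N:C([0,T];\R^N)\to\R$ be bounded, and Lipschitz for the norm $\max_i\|x_i\|_\infty$, uniformly in $N$. Then
\[
\lim_{N\to\infty}\Big(\e_N^2\ln\E\,e^{-F_N(\lambda)/\e_N^2}+V_N(F_N)\Big)=0.
\]
\end{proposition}

\begin{proof}
The Bou\'e--Dupuis formula \cite{BD} (see also \cite[Chap.~3]{BuD}) states that, for a bounded Borel functional $f$ of $B=(B_1,\dots,B_N)$,
\[
-\ln\E e^{-f(B)}=\inf_v\E\Big[\tfrac12\|v\|_2^2+f\Big(B+\int_0^\cdot v\Big)\Big].
\]
The infimum runs over the progressively measurable $v$ for which $\|v\|_2$ is a bounded random variable. Since $\lambda$ is a strong solution, we may take $f(B)=F_N(\lambda)/\e_N^2$. With $h=\e_Nv$, we get
\begin{equation}\label{BDf}
-\e_N^2\ln\E\,e^{-F_N(\lambda)/\e_N^2}=\inf_h\E\big[\tfrac12\|h\|_2^2+F_N(\lambda^h)\big],
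\end{equation}
where, by Girsanov's theorem, $\lambda^h$ solves \eqref{sde} with the additional drift $h_i$.

Fix such a random control, and put $u_i=e^{-Lt}(\lambda_i^h-x_i^{N,h})$ and $Z=\sum_i\cosh(\kappa u_i)$, with $\kappa>0$. The control cancels in $u_i$. In It\^o's formula for $Z$, the repulsion contributes a nonpositive term by \eqref{mono}. So does the drift $b$, once combined with the derivative of $e^{-Lt}$. Thus $e^{-\kappa^2\e_N^2t/2}Z_t$ is a positive local supermartingale, and $Z_0\le N\cosh(\kappa/N)$. The maximal inequality, with $\kappa=\delta/(\e_N^2T)$, gives for $\delta>0$
\begin{equation}\label{close}
\PP\Big(\max_i\|u_i\|_\infty\ge\delta+\frac1N\Big)\le2Ne^{\kappa^2\e_N^2T/2-\kappa\delta}=2N\exp\Big(-\frac{\delta^2N\beta_N}{4T}\Big).
\end{equation}
By (A1), this tends to $0$ uniformly in $h$. We may therefore replace $\lambda^h$ by $x^{N,h}$ in \eqref{BDf}, up to an error $o(1)$. The expression under the expectation is then at least $V_N(F_N)$, and deterministic controls approach this value.
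\end{proof}

\section{The limiting flow and the rate function}\label{sec:flow}

\subsection{Construction of the flow}
We begin with a bound on the top particle.

\begin{lemma}\label{barrier}
Let $y$ be uncontrolled, $z>y_1(0)$ and $g=\frac1N\sum_j(z-y_j(0))^{-1}$. Then $y_1\le\zeta$ on $[0,T]$, where $\dot\zeta=b(\zeta)+e^{Lt}g$ and $\zeta(0)=z$.
\end{lemma}

\begin{proof}
Solve $\dot\gamma=b(\gamma)+\Gamma$, $\gamma(0)=z$, for as long as $\gamma>y_1$, where $\Gamma=\frac1N\sum_ja_j$ and $a_j=(\gamma-y_j)^{-1}$. Since $(a_i^2-a_j^2)/(y_i-y_j)=a_ia_j(a_i+a_j)$, we find
\[
\dot\Gamma=\frac1N\sum_ja_j^2\big(b(y_j)-b(\gamma)\big)-\frac1{N^2}\sum_ja_j^3\le L\Gamma.
\]
Hence $\Gamma\le e^{Lt}g$. It follows that $\gamma\le\zeta$ and $\gamma-y_1\ge(Ne^{Lt}g)^{-1}$, so $\gamma$ is defined on all of $[0,T]$.
\end{proof}

Laws of large numbers like the next one are classical \cite{RS,CL}. We include a proof because we assume no moment bound. We use the bounded Lipschitz distance between measures.

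\begin{proposition}\label{flow}
Consider a sequence of uncontrolled solutions whose number of particles tends to infinity. Suppose that the initial data are uniformly bounded above and that their empirical measures converge weakly to a probability measure $\nu$. Then the empirical measures converge, uniformly on $[0,T]$, to a continuous path $(\nu_t)$ which depends only on $\nu$. If $f\in C^2(\R)$ and $f$, $(1+|x|)f'$, $f''$ are bounded, then
\begin{equation}\label{weak}
\frac d{dt}\int f\,d\nu_t=\int bf'\,d\nu_t+\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,\nu_t(dx)\nu_t(dy).
\end{equation}
\end{proposition}

\begin{proof}
Let $y,y'$ be uncontrolled solutions with $N$ and $N'$ particles. For $u\in(0,1)$, put $X(u)=y_{\lceil Nu\rceil}$ and $X'(u)=y'_{\lceil N'u\rceil}$. Write $\Delta=X(u)-X(v)$ and $\Delta'=X'(u)-X'(v)$. With the convention $1/0=0$, we have $\partial_tX(u)=b(X(u))+\int_0^1dv/\Delta$. Therefore
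\[
\frac d{dt}\int_0^1(X-X')^2\le2L\int_0^1(X-X')^2+\iint(\Delta-\Delta')\Big(\frac1\Delta-\frac1{\Delta'}\Big)du\,dv.
\]
The last integrand is nonpositive when $\Delta\Delta'\ne0$ and is at most $1$ otherwise. So the last integral is at most $1/N+1/N'$. If the initial data are uniformly bounded, their quantile functions converge in $L^2(0,1)$, and the sequence is Cauchy in $C([0,T];L^2(0,1))$.

In general, let $\tilde y$ be the uncontrolled solution started from $\max(y_i(0),-R-i/N^2)$, and let $m=\#\{i:y_i(0)<-R\}$. Lemma \ref{compare}(2) gives $y_i\le\tilde y_i$ and $\tilde y_{i+m}\le y_i$. At all times, the empirical distribution functions of $y$ and $\tilde y$ thus differ by at most $m/N$. Moreover $\limsup m/N\le\nu((-\infty,-R])$, which is small for large $R$. So the original sequence is uniformly Cauchy for the L\'evy distance, and it converges. Interlacing two sequences shows that the limit depends only on $\nu$. Finally, the empirical measures satisfy \eqref{weak} up to a diagonal term of order $1/N$, and we can pass to the limit in its integrated form.
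\end{proof}

We denote by $(\mu_t)$ the path associated with $\mu_0$. By \eqref{close} with $h=0$, it is also the limit in probability of the empirical measure of $\lambda$. By Lemma \ref{barrier}, the particles stay uniformly bounded above. So $r$ is bounded above, and $(\mu_{s+t})_t$ is the path associated with $\mu_s$. The family $(\mu_t)$ is tight, so $r$ is also bounded below.

\subsection{The motion of the edge}
Let $\Omega=\{(t,x)\in[0,T]\times\R:x>r(t)\}$. A \emph{characteristic} is a solution of $\dot\gamma=b(\gamma)+G_t(\gamma)$ whose graph lies in $\Omega$. Equation \eqref{edgeode} below is known at regular edges, see \cite{AH,HX}. We need it in general.

\begin{proposition}\label{edge}
The function $t\mapsto e^{-Lt}G_t(r(t))$ is nonincreasing and integrable on $[0,T]$. The edge $r$ is absolutely continuous, and
\begin{equation}\label{edgeode}
\dot r(t)=b(r(t))+G_t(r(t))\quad\text{for a.e. }t.
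\end{equation}
Moreover, $G$ is $C^1$ on $\Omega$, every point of $\Omega$ is joined to time $0$ by a characteristic, and $|\frac d{dt}\ln G_t(\gamma(t))|\le L$ along every characteristic.
\end{proposition}

\begin{proof}
\emph{Step 1: upper estimate.} Fix $s$ and $z>r(s)$. Approximate $\mu_s$ by configurations lying below $r(s)$ and apply Lemma \ref{barrier}. In the limit,
\begin{equation}\label{up}
r(t)\le\zeta(t)\ \text{ for }t\ge s,\quad\text{where }\dot\zeta=b(\zeta)+e^{L(t-s)}G_s(z),\ \zeta(s)=z.
\end{equation}
The choice $z=r(s)+\sqrt{t-s}$, for which $G_s(z)\le(t-s)^{-1/2}$, gives $r(t)\le r(s)+C\sqrt{t-s}$. Letting instead $z\downarrow r(s)$, we bound the upper right Dini derivative:
\begin{equation}\label{dini}
D^+r(s)\le b(r(s))+G_s(r(s)).
\end{equation}

\emph{Step 2: lower estimate.} Let $y=x^{N,0}$, $a\in(0,\frac12)$, $n=\lceil aN\rceil$ and $\bar y=\frac1n\sum_{i\le n}y_i$. The interactions among the first $n$ particles cancel in $\bar y$, so Jensen's inequality gives
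\[
\frac{d\bar y}{dt}\ge\frac1n\sum_{i\le n}b(y_i)+\frac1N\sum_{j>n}\frac1{\bar y-y_j}.
\]
These $n$ particles are uniformly bounded, from above by Lemma \ref{barrier} and from below by tightness. Let $X_t$ be the nonincreasing quantile function of $\mu_t$, and $m_a(t)=\frac1a\int_0^aX_t(u)\,du\le r(t)$. By Fatou's lemma, now with $1/0=\infty$,
\[
m_a(t)-m_a(s)\ge\int_s^t\Big(\frac1a\int_0^ab(X_v(u))\,du+\int_a^1\frac{du}{r(v)-X_v(u)}\Big)dv.
\]
Letting $a\downarrow0$ yields
\begin{equation}\label{low}
r(t)-r(s)\ge\int_s^t\big(b(r(v))+G_v(r(v))\big)dv.
\end{equation}
Thus $G_t(r(t))$ is integrable and, in view of Step 1, $r$ is continuous.

\emph{Step 3: characteristics.} Near a point of $\Omega$, apply \eqref{weak} to a function equal to $y\mapsto(x-y)^{-1}$ on a neighbourhood of the supports. We find that $G$ is $C^1$ and that
\begin{equation}\label{burgers}
\partial_tG+\big(b(x)+G\big)\partial_xG=\int\frac{b(y)-b(x)}{(x-y)^2}\,\mu_t(dy).
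\end{equation}
The right-hand side is at most $LG$ in absolute value, which is the stated bound along characteristics.

Run the characteristic $\gamma$ backwards from $(t,x)\in\Omega$. Since $G_v(\gamma(v))\le G_v(r(v))$, \eqref{low} shows that the increment of $\gamma-r$ over any interval is at most $L\int(\gamma-r)$. Hence $\gamma(s)-r(s)\ge e^{-L(t-s)}(x-r(t))$, and $\gamma$ extends to time $0$. Consequently
\[
G_t(x)\le e^{L(t-s)}G_s(\gamma(s))\le e^{L(t-s)}G_s(r(s)),
\]
and $x\downarrow r(t)$ gives the monotonicity.

Being integrable, $G_t(r(t))$ is then bounded on $[s,T]$ for every $s>0$. By \eqref{dini} and \eqref{low}, $r$ is Lipschitz on $[s,T]$ and satisfies \eqref{edgeode} there. We conclude by letting $s\downarrow0$.
\end{proof}

\subsection{Properties of the rate function}
For $\T\ge r(0)$, let $f_\T$ be the path that follows the characteristic issued from $\T$ until it meets $r$, and follows $r$ afterwards. In particular $f_{r(0)}=r$. By Proposition \ref{edge}, $S(f_\T)=0$. From now on,
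\[
w=f_{\T_\infty},\qquad \T_\infty=\lim_i\T_i.
\]

\begin{lemma}\label{rate}
The paths $f_\T$ are nondecreasing in $\T$. For all $\T$ and $M$, the set $\{\varphi:\varphi(0)=\T,\ S(\varphi)\le M\}$ is compact. The function $I$ is a good rate function, and $I(\varphi)<\infty$ implies that $\varphi_i$ decreases uniformly to $w$ as $i\to\infty$.
\end{lemma}

\begin{proof}
Since $G_t$ is decreasing, $\frac d{dt}|\varphi-f_\T|\le L|\varphi-f_\T|+|k_\varphi|$. Therefore
\begin{equation}\label{stab}
\|\varphi-f_\T\|_\infty\le e^{LT}\big(|\varphi(0)-\T|+\sqrt{2TS(\varphi)}\big).
\end{equation}
The same differential inequality shows that two paths $f_\T$ coincide after they meet, whence the monotonicity.

By \eqref{stab} the set in the statement is bounded. It is equicontinuous because $0\le G_t(\varphi(t))\le G_t(r(t))$, which is integrable. It is closed by dominated convergence and weak compactness of the balls of $L^2$. Hence the level sets of $I$ are closed subsets of products of compact sets. The last assertion is \eqref{stab} with $\T=\T_\infty$, since $S(\varphi_i)\to0$.
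\end{proof}

\section{The lower bound}\label{sec:lower}

We equip $E$ with the distance $\sum_i2^{-i}\min(1,\|\varphi_i-\psi_i\|_\infty)$. A bounded Lipschitz function $F$ on $E$ then satisfies the hypotheses of Proposition \ref{reduce}. The aim of this section is the following bound.

\begin{proposition}\label{lower}
If $F$ is bounded and Lipschitz on $E$, then $\limsup V_N(F)\le\inf_E(I+F)$.
\end{proposition}

In the next two subsections, which also serve for the upper bound, $(h^N)$ is a sequence of deterministic controls with $\sup_N\|h^N\|_2<\infty$, and $x=x^N=x^{N,h^N}$. By Lemma \ref{compare}(1), $x^N$ stays at bounded Euclidean distance from $x^{N,0}$. Its empirical measure therefore converges to $\mu_t$, uniformly in $t$. For each fixed $i$, the paths $x_i^N$ are uniformly bounded for large $N$, by Lemma \ref{barrier} and tightness.

\subsection{Only finitely many particles leave the wall}
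We compare the particles with a rigid configuration. Let $\xi_1>\dots>\xi_n$ be the zeros of the $n$-th Hermite polynomial for the weight $e^{-x^2/2}$. Its differential equation $P''-xP'+nP=0$ gives Stieltjes' identity, and its Jacobi matrix bounds the zeros:
\begin{equation}\label{hermite}
D_i(\xi)=\xi_i/2,\qquad|\xi_i|\le2\sqrt n.
\end{equation}

\begin{lemma}\label{confine}
For every $\delta>0$ there is $K$ such that $x_K^N\le w+\delta$ on $[0,T]$ for all large $N$.
\end{lemma}

\begin{proof}
At any time, $x^N$ and $y=x^{N,0}$ differ by more than $\delta/2$ in at most $C/\delta^2$ coordinates. So it suffices to prove the lemma for $y$.

Let $\eta\in(0,1)$, $a=\eta/(8(L+1))$ and $n=\lfloor a^2N\rfloor$. Choose $K$ with $\T_{K+1}<\T_\infty+\eta/2$, and define, for $1\le i\le n$,
\[
\hat y_i=y_{K+i},\qquad z_i(t)=w(t)+\eta e^{(L+1)t}+a\xi_i/\sqrt n.
\]
By \eqref{hermite}, $z_i\ge w+3\eta/4$ and $|D_i(z)|/N\le n/(aN)\le a$. For large $N$ we have $\hat y_i(0)<z_i(0)$ for all $i$.

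The uniform convergence of the empirical measure implies that, for large $N$ and all $t$,
\[
y_{K+n+1}\le w+\frac\eta4,\qquad\frac1N\sum_j\frac1{\max(w+\eta/2-y_j,\ \eta/4)}\le G_t(w)+a.
\]
Suppose that $\hat y_i>z_i$ at some time. The particles of index at most $K$ push $\hat y_i$ down. Those of index greater than $K+n$ contribute at most $G_t(w)+a$ to its velocity. Furthermore,
\[
b(\hat y_i)\le b(w)+L(\hat y_i-z_i)+L\eta e^{(L+1)t}+2La.
\]
Using $\dot w=b(w)+G_t(w)$, we obtain, for almost every such time,
\[
\frac d{dt}(\hat y_i-z_i)\le L(\hat y_i-z_i)+\frac{D_i(\hat y)-D_i(z)}N+2a+2La-\eta e^{(L+1)t}.
\]
The last three terms have a negative sum. By \eqref{mono}, $Q=\sum_i((\hat y_i-z_i)^+)^2$ satisfies $\dot Q\le2LQ$, so $Q=0$. Hence $y_{K+1}\le z_1\le w+2\eta e^{(L+1)T}$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Limit points of the controlled system}

\begin{proposition}\label{limit}
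Every subsequence has a further subsequence along which, for each $i$, $h_i^N$ converges weakly in $L^2$ to some $h_i$ and $x_i^N$ converges uniformly to some $\psi_i$. The limits have the following properties.
\begin{itemize}
\item[(a)] The $\psi_i$ are absolutely continuous, $\psi_i(0)=\T_i$, and $\psi_i$ decreases uniformly to $w$ as $i\to\infty$.
\item[(b)] $k_{\psi_i}=h_i+\dot\ell_i-\dot\ell_{i-1}$, where $\ell_0=0$ and each $\ell_m$ is absolutely continuous and nondecreasing, with $\dot\ell_m=0$ a.e.\ on $\{\psi_m>\psi_{m+1}\}$.
\item[(c)] For a.e.\ $t$, $k_{\psi_i}(t)=0$ if $\psi_i(t)=w(t)$. Otherwise $k_{\psi_i}(t)$ is the average of the $h_j(t)$ over the finite set $\{j:\psi_j(t)=\psi_i(t)\}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise limits.} Summing \eqref{ode} over $i\le m$ gives
\[
\sum_{i\le m}\big(x_i(t)-x_i(0)\big)=\sum_{i\le m}\int_0^t\big(h_i^N+b(x_i)\big)+A_m^N(t),\qquad A_m^N(t)=\frac1N\sum_{i\le m<j}\int_0^t\frac{ds}{x_i-x_j}.
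\]
For fixed $m$, the functions $A_m^N$ are nondecreasing and uniformly bounded. We use weak compactness, the theorems of Helly and Ascoli, and a diagonal extraction. Along a subsequence, $h_i^N\rightharpoonup h_i$, the integrals $\int_0^\cdot(h_i^N+b(x_i))$ converge uniformly, and $A_m^N\to A_m$ pointwise. Then $x_i^N\to\psi_i$ pointwise, with $\psi_1\ge\psi_2\ge\dots\ge r$, and $\sum_i\|h_i\|_2^2<\infty$.

For $i\le m$ and $\eta>0$, the convergence of the empirical measure gives
\[
\liminf_N\frac1N\sum_{j>m}\frac1{x_i-x_j}\ge\lim_N\frac1N\sum_{j>m}\frac1{\eta+|x_i-x_j|}=G_t(\psi_i+\eta).
\]
Letting $\eta\downarrow0$ and using Fatou's lemma, we see that $\ell_m(t)=A_m(t)-\sum_{i\le m}\int_0^tG_s(\psi_i)\,ds$ is nondecreasing. Moreover $\ell_m(0)=0$ and
\begin{equation}\label{skor}
\sum_{i\le m}\psi_i(t)=\sum_{i\le m}\Big(\T_i+\int_0^t\big(h_i+b(\psi_i)+G_s(\psi_i)\big)ds\Big)+\ell_m(t).
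\end{equation}

\emph{Step 2: the wall.} Let $\psi_\infty=\inf_i\psi_i$. Lemma \ref{confine} gives $\psi_\infty\le w$. Divide \eqref{skor} by $m$ and let $m\to\infty$. Since $\frac1m\sum_{i\le m}h_i\to0$ in $L^2$, we get
\[
\psi_\infty(t)\ge\T_\infty+\int_0^t\big(b(\psi_\infty)+G_s(\psi_\infty)\big)ds.
\]
As $G_s(\psi_\infty)\ge G_s(w)$, this implies $0\le w-\psi_\infty\le L\int_0^\cdot(w-\psi_\infty)$. Thus $\psi_\infty=w$, and $\psi_i\downarrow w$ uniformly by Lemma \ref{confine}.

\emph{Step 3: continuity.} Fix $\delta>0$ and take $K$ as in Lemma \ref{confine}. For $s<t$, put
\[
c=\max_{[s,t]}w+\delta,\qquad a_i=\max(x_i(s),c),\qquad Q(v)=\sum_i\big((x_i(v)-a_i)^+\big)^2.
\]
Then $Q(s)=0$, and only the indices $i<K$ contribute to $Q$ on $[s,t]$. We have
\[
\dot Q=2\sum_i(x_i-a_i)^+\big(h_i^N+b(x_i)\big)+\frac2N\sum_{i<j}\frac{(x_i-a_i)^+-(x_j-a_j)^+}{x_i-x_j}.
\]
Each quotient is at most $1$, because $a_i\ge a_j$, and it vanishes if $i\ge K$. So $\dot Q\le C_\delta(1+|h^N|)$ and $Q(t)\le C_\delta\sqrt{t-s}$. In the limit, using $\psi_i(s)\ge w(s)$,
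\[
\psi_i(t)-\psi_i(s)\le\max_{[s,t]}w-w(s)+\delta+C_\delta(t-s)^{1/4}.
\]
Since $\delta$ is arbitrary, \eqref{skor} shows that the nondecreasing function $\ell_m$ has no jumps. So $A_m$ is continuous, and the monotone functions $A_m^N$ converge to it uniformly. It follows that $x_i^N\to\psi_i$ uniformly.

\emph{Step 4: the support of $d\ell_m$.} Suppose that $\psi_m-\psi_{m+1}\ge2\eta>0$ on an interval. There, $\psi_i-r\ge2\eta$ for $i\le m$, and $x_i-x_j\ge\eta$ for $i\le m<j$ and large $N$. In $A_m^N$ we may thus replace $x_i-x_j$ by $\max(x_i-x_j,\eta)$, and the integrand converges boundedly to $\sum_{i\le m}G_t(\psi_i)$. Hence the measure $d\ell_m$ vanishes on $\{\psi_m>\psi_{m+1}\}$.

\emph{Step 5: absolute continuity.} If $f$ is continuous and of bounded variation, the measure $df$ vanishes on $\{f=0\}$. To see this, apply the chain rule to $\eta\arctan(f/\eta)$ and let $\eta\downarrow0$.

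Fix $i$. By Step 2, $[0,T]$ is the disjoint union of $\{\psi_i=w\}$ and of the countably many sets
\[
\{\psi_{p-1}>\psi_p=\dots=\psi_q>\psi_{q+1}\},\qquad p\le i\le q,
\]
where $\psi_0=+\infty$. On the first set, $d\psi_i=dw=(b(\psi_i)+G_t(\psi_i))\,dt$. On each of the others, $d\psi_p=\dots=d\psi_q$ and $d\ell_{p-1}=d\ell_q=0$, so that \eqref{skor} gives
\[
d\psi_i=\Big(\frac{h_p+\dots+h_q}{q-p+1}+b(\psi_i)+G_t(\psi_i)\Big)dt.
\]
Therefore $\psi_i$ is absolutely continuous, and (a) and (c) hold. Property (b) follows from \eqref{skor} and Step 4.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
Let $I(\varphi)<\infty$ and take $h_i^N=k_{\varphi_i}$ for $i\le N$, so that $\frac12\|h^N\|_2^2\le I(\varphi)$. It suffices to show that $x^N\to\varphi$ in $E$.

Let $\psi$ be a limit point as in Proposition \ref{limit}, and put $u_i=e^{-Lt}(\psi_i-\varphi_i)$. Then $u_i(0)=0$, and $\|u_i\|_\infty\to0$ by (a) and Lemma \ref{rate}. For $\delta>0$ let $g(u)=((|u|-\delta)^+)^2$, so that $Q=\sum_ig(u_i)$ is a finite sum. By (b),
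\[
\dot u_i=-Lu_i+e^{-Lt}\big(b(\psi_i)-b(\varphi_i)+G_t(\psi_i)-G_t(\varphi_i)+\dot\ell_i-\dot\ell_{i-1}\big).
\]
Now $g'(u)$ has the sign of $u$, $b$ is $L$-Lipschitz and $G_t$ is decreasing. A summation by parts therefore gives
\[
\dot Q\le e^{-Lt}\sum_m\big(g'(u_m)-g'(u_{m+1})\big)\dot\ell_m.
\]
Almost everywhere on $\{\dot\ell_m>0\}$ we have $\psi_m=\psi_{m+1}$, and then $u_m\le u_{m+1}$ because $\varphi$ is ordered. Hence $\dot Q\le0$ and $Q=0$. As $\delta$ is arbitrary, $\psi=\varphi$. \qed

\section{The upper bound}\label{sec:upper}

\subsection{The upper bound for a Lipschitz drift}

\begin{proposition}\label{upper}
If $F$ is bounded and Lipschitz on $E$, then $\liminf V_N(F)\ge\inf_E(I+F)$.
\end{proposition}

\begin{proof}
Work along a subsequence realising the lower limit, and choose controls $h^N$ that achieve $V_N(F)$ up to $1/N$. They are bounded in $L^2$ because $F$ is bounded. Extract a further subsequence as in Proposition \ref{limit}. By (c) and the Cauchy--Schwarz inequality on each cluster, $\sum_ik_{\psi_i}^2\le\sum_ih_i^2$ almost everywhere. Hence
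\[
I(\psi)\le\frac12\sum_i\|h_i\|_2^2\le\liminf_N\frac12\|h^N\|_2^2,
\]
while $F(x^N)\to F(\psi)$.
\end{proof}

Propositions \ref{reduce}, \ref{lower} and \ref{upper} show that
\begin{equation}\label{laplace}
\lim_{N\to\infty}\e_N^2\ln\E\,e^{-F(\lambda)/\e_N^2}=-\inf_E(I+F)
\end{equation}
for every bounded Lipschitz $F$. On a Polish space and for a good rate function, this property is equivalent to the LDP \cite[Section 1.2]{DuE}. Theorem \ref{main} is thus proved for Lipschitz $b$.

\subsection{Extension to a locally Lipschitz drift}\label{sec:loc}
Assume the second alternative of (A3), and choose $R_0$ with $|\lambda_i(0)|\le R_0-1$. It\^o's formula for $|\lambda|^2$ shows that the solution of \eqref{sde} does not explode. For $R\ge1$, let $b_R(x)=b(\max(-R,\min(x,R)))$, and denote by $\lambda^R,S_R,I_R$ the corresponding objects. For $x\ge1$, both $b(x)$ and $b_R(x)$ are at most $2C_0x$.

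Let $x=x^{N,h}$ be built from $b_R$. Take $n=N$ in \eqref{hermite}, and put $z_i=c(t)+\xi_i/\sqrt N$, where $\dot c=2C_0(c+2)+1$ and $c(0)=R_0+3$. Whenever $x_i>z_i$,
\[
\dot x_i-\dot z_i\le h_i+2C_0(x_i-z_i)+\tfrac1N\big(D_i(x)-D_i(z)\big).
\]
By \eqref{mono}, $|(x-z)^+|\le e^{2C_0T}\sqrt T\|h\|_2$. The same argument applies from below. So for each $M$ there is $R_M$, independent of $N$ and $R$, such that
\begin{equation}\label{apriori}
\tfrac12\|h\|_2^2\le M\quad\Longrightarrow\quad\max_i\|x_i^{N,h}\|_\infty\le R_M.
\end{equation}
The case $h=0$ shows that the flow does not depend on $R$ for large $R$. This defines $(\mu_t)$.

Next, a path $\varphi\ge r$ satisfies $\dot\varphi\le2C_0\varphi+G_t(r(t))+|k_\varphi|$ on $\{\varphi\ge1\}$, whether $k_\varphi$ is computed with $b$ or with $b_R$. After enlarging $R_M$, a path starting in $[-R_0,R_0]$ with $S\le M$ or $S_R\le M$ therefore stays in $[-R_M,R_M]$. For $R>R_M+1$, the level sets $\{I\le M\}$ and $\{I_R\le M\}$ are thus equal, and $I=I_R$ on them. The same holds for $S$ and $S_R$. In particular the compactness statements of Lemma \ref{rate} remain valid.

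Fix $R>R_M+1$ and apply Proposition \ref{reduce} to $\lambda^R$ and
\[
F_N(x)=M\min\big(1,(R_M+1-\max_i\|x_i\|_\infty)^+\big).
\]
By \eqref{apriori}, $V_N(F_N)\ge M$. Since $\lambda$ and $\lambda^R$ agree until a particle reaches $\pm R$, we deduce
\[
\PP(\lambda\ne\lambda^R)\le\E\,e^{-F_N(\lambda^R)/\e_N^2}\le e^{-(M-o(1))/\e_N^2}.
\]
Let $F$ be bounded and Lipschitz on $E$, and take $M>2\sup|F|$. The left-hand side of \eqref{laplace} is then the same for $\lambda$ and $\lambda^R$. So is the right-hand side, since $\min I=\min I_R=0$ allows us to restrict both infima to the common level set. This completes the proof of Theorem \ref{main}. \qed

\section{Contraction principle}\label{sec:contract}

The ordering constraint in $I$ can be removed by sorting.

\begin{lemma}\label{sort}
Let $\psi_i(0)=\T_i$ for all $i$, and $\sum_iS(\psi_i)<\infty$. Let $\varphi_j^n(t)$ be the $j$-th largest of $\psi_1(t),\dots,\psi_n(t)$. Then $\varphi^n_j$ converges uniformly to some $\varphi_j$ as $n\to\infty$, and $I(\varphi)\le\sum_iS(\psi_i)$.
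\end{lemma}

\begin{proof}
Two absolutely continuous paths have the same derivative almost everywhere on the set where they agree. Hence $S(\psi\vee\psi')+S(\psi\wedge\psi')=S(\psi)+S(\psi')$. Sorting $n$ paths is a finite sequence of such operations, so $\sum_{j\le n}S(\varphi_j^n)=\sum_{i\le n}S(\psi_i)$. The sequence $(\varphi_j^n)_n$ is nondecreasing, and it lies in a compact set because $\varphi_j^n(0)=\T_j$. It therefore converges uniformly, and lower semicontinuity gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
By contraction, the rate function at $\varphi$ is $\inf\{I(\chi):\chi_p=\varphi\}$. This is clearly at least the announced expression. Conversely, suppose that this expression is finite. Take $\psi_p=\varphi$ and, for $i\ne p$, a path $\psi_i$ achieving $S^\pm_{\T_i}(\varphi)$ up to $\eta2^{-i}$. In the sorted family, the $p$-th path is still $\varphi$, and Lemma \ref{sort} gives the reverse inequality as $\eta\downarrow0$. If $p=1$ and $\T_2=r(0)$, one can take $\psi_i=r$ for all $i\ge2$.
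\end{proof}

From now on $b=0$. The function $H:[r(0),\infty)\to(-\infty,\infty]$ is continuous, strictly convex, and tends to infinity at infinity. For $x\ge\min H$, the set $\{H\le x\}$ is therefore a compact interval $[\omega_-(x),\omega_+(x)]$. We have $H(\omega_+)=x$, and also $H(\omega_-)=x$ if $\omega_->r(0)$. Treating separately the cases $\T\le\omega_+$ and $\T>\omega_+$, one sees that
\begin{equation}\label{Uformula}
U(\T,x)=\frac1T\int_{\T\vee\omega_-(x)}^{\omega_+(x)}(x-H(u))\,du=\Psi_x(\T\vee\omega_-(x))-\Psi_x(\omega_+(x)).
\end{equation}
Here $\Psi_x(u)=\Lambda_0(u)+(x-u)^2/2T$, and $\Lambda_0$ is a primitive of $G_0$.

\begin{lemma}\label{twopoint}
We have $r(T)=\min H$. For $\T\ge r(0)$ and $x\ge r(T)$,
\[
\min\{S(\varphi):\varphi(0)=\T,\ \varphi(T)=x\}=U(\T,x).
\]
\end{lemma}

\begin{proof}
We apply Section \ref{sec:flow} with $L=0$. The characteristics are straight lines on which $G$ is constant. The one through $(t,x)\in\Omega$ starts from $u(t,x)=x-tG_t(x)>r(0)$, and $G_0(u(t,x))=G_t(x)$. In particular $H(u(T,x))=x$ for all $x>r(T)$. On the other hand, \eqref{up} gives
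\begin{equation}\label{lines}
r(t)\le u+tG_0(u)\qquad\text{for all }u\ge r(0).
\end{equation}
Hence $r(T)=\min H$. Since $u(T,x)$ increases with $x$, it lies on the increasing branch of $H$, that is, $u(T,x)=\omega_+(x)$.

On $\Omega$, define $\Lambda(t,x)=\Lambda_0(u(t,x))+tG_t(x)^2/2$. Differentiating gives $\partial_x\Lambda=G$ and $\partial_t\Lambda=-G^2/2$. Also $\Lambda(0,\cdot)=\Lambda_0$ and $\Lambda(T,x)=\Psi_x(\omega_+(x))$. Let $\varphi\ge r$ be an absolutely continuous path from $\T$ to $x$. For $\eta>0$, we obtain
\[
\frac12\int_0^T\big(\dot\varphi-G_t(\varphi+\eta)\big)^2dt=\frac12\int_0^T\dot\varphi^2\,dt-\Lambda(T,x+\eta)+\Lambda_0(\T+\eta).
\]

\emph{First case: $\T\ge\omega_-$.} Then $G_0(\T)<\infty$, and $G_t(\varphi(t))$ is bounded. Indeed, this follows from the monotonicity in Proposition \ref{edge}, together with the continuity of $G$ on $\Omega$ if $\T>r(0)$. Letting $\eta\downarrow0$, we get
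\[
S(\varphi)=\frac12\int_0^T\dot\varphi^2\,dt+\Lambda_0(\T)-\Psi_x(\omega_+)\ge\Psi_x(\T)-\Psi_x(\omega_+).
\]
Equality holds for the segment from $(0,\T)$ to $(T,x)$, provided that it stays above $r$. If $\T\le\omega_+$, the segment is above the line $\T+tG_0(\T)$, since $H(\T)\le x$. If $\T>\omega_+$, it is above the line $\omega_++tG_0(\omega_+)$, which ends at $x$. In both cases \eqref{lines} shows that it stays above $r$.

\emph{Second case: $\T<\omega_-$.} The line $d(t)=\omega_-+tG_0(\omega_-)$ ends at $x$. By the first case it is optimal from $\omega_-$, with cost $U(\omega_-,x)=U(\T,x)$. It meets $r$ at a first time $\tau\le T$. Otherwise we would have $x>r(T)$ and $\omega_-=u(T,x)=\omega_+$, which is impossible. On $[0,\tau]$ we have $d=f_{\omega_-}$, which costs nothing.

Since $r\le f_\T\le f_{\omega_-}$, we have $f_\T(\tau)=d(\tau)$. Following $f_\T$ up to time $\tau$ and $d$ afterwards thus costs $S(d)$. Conversely, any path $\varphi\ge r$ from $\T$ to $x$ meets $d$ at some time $s\le\tau$. Replacing $\varphi$ by $d$ on $[0,s]$ does not increase the cost and produces a path starting from $\omega_-$. Hence $S(\varphi)\ge S(d)$.
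\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Sorting does not change the values at time $T$ if these are already ordered. By contraction and Lemmas \ref{sort} and \ref{twopoint}, the sequence $(\lambda_i(T))_{i\ge1}$ therefore satisfies an LDP with rate function $\sum_iU(\T_i,x_i)$ on $\{x_1\ge x_2\ge\dots\ge r(T)\}$, and $+\infty$ elsewhere.

It remains to minimise over $(x_i)_{i>p}$. For $i>p$ we have $U(\T_i,x_i)\ge U^-(\T_i,x_i)\ge U^-(\T_i,x_p)$. Moreover $U^+(\T,x)=0$ for $x\le\rho(\T)$, and $U^-(\T,x)=0$ for $x\ge\rho(\T)$. Equality is thus achieved by $x_i=\min(x_p,\rho(\T_i))$, which is an admissible sequence.
\end{proof}

\section{Optimality of the condition on the temperature}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{sharp}]
Here $\lambda/\e_N$ is a radial Dunkl process started from $0$. Hence $\lambda(1)$ has a density proportional to $\prod_{i<j}|x_i-x_j|^{\beta_N}e^{-|x|^2/2\e_N^2}$, see \cite{Dem,RV}. By \cite{DE}, this is the law of the spectrum of a symmetric tridiagonal matrix with independent entries. Its diagonal entries are $\mathcal N(0,\e_N^2)$, and its $j$-th off-diagonal entry is distributed as $\chi_{(N-j)\beta_N}/\sqrt{N\beta_N}$. The square of the latter has mean $1-j/N$ and variance at most $2/(N\beta_N)$, which tends to $0$.

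Let $A$ be such that $\e_N^{-2}\le A\ln N$. Fix an integer $m\ge5$ with $m^3\ge800A$, put $\alpha=20/m^2$, and choose $\kappa>0$ with $\sqrt{1-\kappa}>1-\alpha/8$. The first $\kappa N$ rows contain $\lfloor\kappa N/m\rfloor$ disjoint, independent diagonal blocks of size $m$. Call a block good if its diagonal entries are at least $\alpha$ and its nonzero off-diagonal entries are at least $1-\alpha/8$. For large $N$, each block is good with probability at least
\[
\tfrac12\exp(-m\alpha^2/\e_N^2)\ge\tfrac12N^{-1/2}.
\]
With probability tending to one, some block is therefore good. Test the matrix on the positive eigenvector of the path graph with $m$ vertices, placed on this block. We get
\[
\lambda_1(1)\ge\alpha+2\Big(1-\frac\alpha8\Big)\cos\frac\pi{m+1}\ge2+\frac\alpha4.
\]
The conclusion of Theorem \ref{main} would instead imply $\lambda_1(1)\to r(1)=2$ in probability.
\end{proof}

\begin{thebibliography}{BDLL22}
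\bibitem[AH20]{AH} A. Adhikari and J. Huang. Dyson Brownian motion for general $\beta$ and potential at the edge. \emph{Probab. Theory Related Fields} 178 (2020).
\bibitem[AGZ10]{AGZ} G. Anderson, A. Guionnet and O. Zeitouni. \emph{An introduction to random matrices}. Cambridge University Press, 2010.
\bibitem[BSS12]{BSS} J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012).
\bibitem[BDG01]{BDG} G. Ben Arous, A. Dembo and A. Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields} 120 (2001).
\bibitem[BDLL22]{BDLL} C. Bertucci, M. Debbah, J.-M. Lasry and P.-L. Lions. A spectral dominance approach to large random matrices. \emph{J. Math. Pures Appl.} 164 (2022).
\bibitem[Bia97]{Bia} P. Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46 (1997).
\bibitem[BD98]{BD} M. Bou\'e and P. Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26 (1998).
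\bibitem[BG24]{BG} J. Boursier and A. Guionnet. Large deviations for the smallest eigenvalue of a deformed GOE with an outlier. arXiv:2408.09256.
\bibitem[BuD19]{BuD} A. Budhiraja and P. Dupuis. \emph{Analysis and approximation of rare events}. Springer, 2019.
\bibitem[CDG01]{CDG} T. Cabanal-Duvillard and A. Guionnet. Large deviations upper bounds for the laws of matrix-valued processes and non-commutative entropies. \emph{Ann. Probab.} 29 (2001).
\bibitem[CL97]{CL} E. C\'epa and D. L\'epingle. Diffusing particles with electrostatic repulsion. \emph{Probab. Theory Related Fields} 107 (1997).
\bibitem[Dem09]{Dem} N. Demni. Radial Dunkl processes: existence, uniqueness and hitting time. \emph{C. R. Math. Acad. Sci. Paris} 347 (2009).
\bibitem[DM12]{DM} C. Donati-Martin and M. Ma\"\i da. Large deviations for the largest eigenvalue of an Hermitian Brownian motion. \emph{ALEA} 9 (2012). arXiv:1102.2970.
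\bibitem[DE02]{DE} I. Dumitriu and A. Edelman. Matrix models for beta ensembles. \emph{J. Math. Phys.} 43 (2002).
\bibitem[DuE97]{DuE} P. Dupuis and R. Ellis. \emph{A weak convergence approach to the theory of large deviations}. Wiley, 1997.
\bibitem[Dys62]{Dys} F. Dyson. A Brownian-motion model for the eigenvalues of a random matrix. \emph{J. Math. Phys.} 3 (1962).
\bibitem[GHua21]{GHua} A. Guionnet and J. Huang. Large deviations asymptotics of rectangular spherical integral. arXiv:2106.07146.
\bibitem[GHus21]{GHus} A. Guionnet and J. Husson. Asymptotics of $k$ dimensional spherical integrals and applications. arXiv:2101.01983.
\bibitem[GZ02]{GZ} A. Guionnet and O. Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.} 188 (2002).
\bibitem[HL19]{HL} J. Huang and B. Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175 (2019).
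\bibitem[HX26]{HX} J. Huang and S. Xu. Support of Dyson Brownian motion. arXiv:2609.01770.
\bibitem[Ma07]{M} M. Ma\"\i da. Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles. \emph{Electron. J. Probab.} 12 (2007).
\bibitem[McK21]{McK} B. McKenna. Large deviations for extreme eigenvalues of deformed Wigner random matrices. \emph{Electron. J. Probab.} 26 (2021).
\bibitem[Pak18]{Pak} C. Pakzad. Large deviations principle for the largest eigenvalue of the Gaussian $\beta$-ensemble at high temperature. arXiv:1806.07651.
\bibitem[RS93]{RS} L. C. G. Rogers and Z. Shi. Interacting Brownian particles and the Wigner law. \emph{Probab. Theory Related Fields} 95 (1993).
\bibitem[RV98]{RV} M. R\"osler and M. Voit. Markov processes related with Dunkl operators. \emph{Adv. in Appl. Math.} 21 (1998).
\end{thebibliography}

\end{document}
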